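\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newcommand{\dd}{\mathrm d}
\newcommand{\adeg}{\widehat{\deg}\,}

\begin{document}

\title{A short proof of the canonical key formula\\ for projective abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Let $L$ be a symmetric, rigidified, relatively ample line bundle on a projective abelian scheme $\pi:A\to S$. Write $d$ for the rank of $\pi_*L$ and $\omega$ for the determinant of the Hodge bundle. Tang proved that the twelfth power of
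\[
\Delta(L)=\det(\pi_*L)^{\otimes2}\otimes\omega^{\otimes d}
\]
has a trivialization compatible with base change, and that some undetermined power has one which is also an isometry for the Quillen metric. We give a short proof of both statements, and show that the twelfth power suffices for the second as well. The main tools are the classical Adams-Riemann-Roch theorem, a Hilbert scheme and theta functions. No arithmetic Riemann-Roch theorem is used.

\section{Introduction}

Consider a projective abelian scheme $\pi:A\to S$ of relative dimension $g$, with unit section $e$, and a symmetric, rigidified, relatively ample line bundle $L$ on $A$. Put
\[
d=\rk\pi_*L,\qquad \omega=e^*\det\Omega_{A/S},\qquad
\Delta(L)=\det(\pi_*L)^{\otimes2}\otimes\omega^{\otimes d}.
\]
Moret-Bailly's key formula \cite{MB} says that, under suitable hypotheses on $S$, some power of $\Delta(L)$ is trivial. Faltings and Chai \cite[I, Theorem 5.1]{FC} obtained the exponent $4d^3$. After improvements by Kouvidakis \cite{Ko} over $\C$ and by Polishchuk \cite{Pol} in general, Maillot and R\"ossler \cite{MR} obtained the exponent $12$ for $S$ quasi-projective over a noetherian ring. They also showed that, for any given $g\geq 1$, no smaller exponent works for all $d$.

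Two finer questions concern the trivialization itself.

\textbf{Question A:} Can it be chosen for all $(A/S,L)$ at once, compatibly with base change?

\textbf{Question B:} Can such a choice be an isometry for natural metrics?

Moret-Bailly treated the first question when $d$ is invertible on $S$ \cite[Chapitre VIII]{MB}, and the metric question when $d=1$ \cite{MB1}. Tang \cite[Theorem 1.3]{Ta} answered both in general. More recently, Eriksson and Freixas i Montplet \cite{EF} derived a canonical key formula, at the level of $\mathbb Q$-line bundles, from their Deligne-Riemann-Roch isomorphism. Our purpose is to give a simple proof of Tang's theorem, in the following form.

\begin{thm}\label{main}
To every $(A/S,L)$ as above, with $S$ locally noetherian, one can attach a trivializing section $\alpha_L$ of $\Delta(L)^{\otimes12}$ with the following properties.

(i). The formation of $\alpha_L$ commutes with isomorphisms and with arbitrary base change.

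(ii). Suppose that the generic fibre of $S$ is separated and smooth. Give $L$ its cubical metric, take $c_1(\overline L)$ as K\"ahler fibration structure, and give $\det\pi_*L$ the Quillen metric and $\omega$ the induced metric. Then $\alpha_L$ defines an isometry $\Delta(\overline L)^{\otimes12}\cong\overline{\OO}_S$.
\end{thm}

The metrics are those of \cite{Ta} and are recalled in Section 4.1. In \cite{Ta}, the exponent in (ii) is an undetermined integer $m$ depending on $g$ and $d$.

Tang deduces (i) from the theorem of Maillot and R\"ossler, which in turn rests on Adams-Riemann-Roch, Polishchuk's isogeny formula and the Faltings-Chai bound. His descent argument needs the flatness over $\Z$ of the moduli of polarizations of arbitrary degree. For (ii) he uses the arithmetic Adams-Riemann-Roch theorem, the $\gamma$-filtration of arithmetic $K$-theory and Ma's composition formula for analytic torsion forms. Of these results we keep only the classical Adams-Riemann-Roch theorem. Besides standard facts on abelian schemes and elliptic functions, our other inputs are the Hilbert scheme and the Satake compactification over $\C$.

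The proof has three steps. First, a short lemma in $K_0$ lets us reprove the Maillot-R\"ossler bound directly. Second, we pull back an arbitrary trivialization from a Hilbert scheme to an open subset of a vector bundle over $S$, extend it across codimension two, and restrict it to the zero section. This gives (i) without any information on the singularities of the moduli space. Third, for $g\geq2$ the maximum principle shows that $\|\alpha_L\|$ is constant on each connected family of complex abelian varieties, and we evaluate the constant on a power of one elliptic curve. The case $g=1$ follows by taking products.

Several ideas are borrowed. Taking determinants in Adams-Riemann-Roch for $\psi^4$ and $\psi^9$ is the method of \cite{MR}. Combining Serre duality with an isogeny of a power of $A$, and embedding $A$ by two powers of $L$, are devices of \cite{FC}. The duality argument for $\det\OO_{A[k]}$ is in \cite[\S1]{Pol}. The codimension two argument comes from the approximation of classifying spaces in \cite{To,EG}. The plan of Section 4 is modelled on \cite{MB1}, and the analytic torsion in Lemma~\ref{torsion} is known (see \cite{Bo}).

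\section{A parameter scheme for framed abelian schemes}

\subsection{Pairs and framings}

All schemes are locally noetherian. The integers $g$ and $d$ are locally constant on $S$, so we fix them. We assume $g\geq1$, since for $g=0$ the rigidification trivializes $\Delta(L)$.

A \emph{pair} over $S$ is a datum $(A,L)$ as in the introduction, including the rigidification $e^*L\cong\OO_S$. Isomorphisms of pairs respect the rigidifications. We use the following standard facts (see \cite{Mum}, \cite[Chapter 6]{MFK}). For $n\geq1$, the bundle $L^n$ is $\pi$-acyclic, and $\pi_*L^n$ is locally free of rank $n^gd$ and commutes with base change. For $n\geq3$, $L^n$ is relatively very ample. Finally, the theorem of the cube gives $[k]^*L\cong L^{k^2}$ and, on $A\times_SA$,
\begin{equation}\label{cube}
(kp_1+lp_2)^*L\cong p_1^*L^{k^2}\otimes p_2^*L^{l^2}\otimes\Lambda^{kl},
\end{equation}
where $\Lambda=(p_1+p_2)^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}$.

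\begin{defn}
Let $r=4^gd+1$. A \emph{framing} of a pair $(A,L)$ over $S$ consists of two surjections $\OO_S^r\to\pi_*L^3$ and $\OO_S^r\to\pi_*L^4$.
\end{defn}

\subsection{The scheme $H$}

\begin{prop}\label{hilb}
There is a pair $(A_H,L_H)$ over a quasi-projective $\Z$-scheme $H$ with the following property. Every framed pair $(A,L)$ over a scheme $S$ determines a morphism $c:S\to H$ and an isomorphism $(A,L)\cong c^*(A_H,L_H)$, compatibly with base change and with isomorphisms of framed pairs.
\end{prop}

\begin{proof}
Take the Hilbert scheme of subschemes of $\PP^{r-1}\times\PP^{r-1}$ with Hilbert polynomial $n\mapsto d(7n)^g$ for $\OO(1,1)$, and let $H_0$ be its universal family. Then $H_0$ is projective over $\Z$ and classifies flat families of such subschemes together with a section. Let $\pi:X\to H_0$ be the universal one, with section $e$. Put $N=\OO(-1,1)|_X$ and $L_X=N\otimes\pi^*e^*N^{-1}$, with its obvious rigidification.

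Let $H_1\subset H_0$ be the open subscheme over which $X$ is smooth and $N$ is relatively ample. Let $H_2$ be the union of the connected components of $H_1$ over which some geometric fibre is an abelian variety with origin $e$ and with $\chi(N)=d$. Over a connected base, a smooth projective family with a section is an abelian scheme as soon as one geometric fibre is an abelian variety with that origin, and the section determines the group law \cite[Theorem 6.14, Corollary 6.6]{MFK}. So $X$ is an abelian scheme over $H_2$. Its relative Picard scheme is separated, hence the sections defined by $L_X$ and $[-1]^*L_X$ agree on a closed subscheme $H\subset H_2$. Let $(A_H,L_H)$ be the restriction of $(X,L_X)$ to $H$.

A framing embeds $A$ in $\PP^{r-1}\times\PP^{r-1}\times S$ and identifies the restrictions of $\OO(1,0)$ and $\OO(0,1)$ with $L^3$ and $L^4$. With the unit section, this gives $c:S\to H_0$ and an isomorphism $A\cong c^*X$ under which $N$ becomes $L$. By the rigidification, $L_X$ also becomes $L$. Thus $c$ factors through $H$. Every step is functorial.
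\end{proof}

\section{The canonical trivialization of $\Delta(L)^{\otimes12}$}

\subsection{The class of $\Delta(L)$ in $\Pic(S)$}

In this subsection $S$ is quasi-projective over $\Z$, and $\Pic(S)$ is written additively. We denote by $K_0$ the Grothendieck ring of vector bundles, and direct images are taken in $K_0$. On a quasi-projective $\Z$-scheme, classes of rank $0$ are nilpotent \cite[V, \S3]{FL}. Hence a class of constant rank $n\geq 1$ is a unit in $K_0[1/n]$.

Let $\psi^n$ be the Adams operation and $\theta^n$ the multiplicative Bott class. On a line bundle $N$ they are given by $\psi^nN=N^n$ and $\theta^nN=1+N+\dots+N^{n-1}$.

\begin{thm}[Adams-Riemann-Roch, {\cite[V, Theorem 7.6]{FL}}]\label{arr}
For $p:X\to S$ smooth and projective and $x\in K_0(X)$, we have
$\psi^n(p_*x)=p_*\big(\theta^n(\Omega_{X/S})^{-1}\psi^nx\big)$ in $K_0(S)[1/n]$.
\end{thm}

\begin{lem}\label{isog}
Let $p:B\to S$ be a projective abelian scheme, and let $f:B\to B$ be an isogeny of degree $n$ with kernel $G$. Regard $\OO_G$ as a vector bundle on $S$. Then for all $x\in K_0(B)$,
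\[
p_*f^*x=\OO_G\cdot p_*x\qquad\text{in }K_0(S)[1/n].
\]
\end{lem}

\begin{proof}
Put $u=f_*\OO_B$. The base change of $f$ along itself is $B\times_SG\to B$, so $f^*u=p^*\OO_G=f^*p^*\OO_G$. Applying $f_*$ gives $u\cdot u=u\cdot p^*\OO_G$. Since $u$ has rank $n$, we may cancel it in $K_0(B)[1/n]$, so that $u=p^*\OO_G$. Hence $p_*f^*x=p_*f_*f^*x=p_*(ux)=\OO_G\cdot p_*x$.
\end{proof}

\begin{prop}[Maillot-R\"ossler]\label{twelve}
For every pair over $S$, we have $12\Delta(L)=0$ in $\Pic(S)$.
\end{prop}

\begin{proof}
Put $\Omega=e^*\Omega_{A/S}$, $\lambda=\det\pi_*L$ and $\delta_k=\det\OO_{A[k]}$. Since $\Omega_{A/S}=\pi^*\Omega$ and $\psi^{k^2}L=[k]^*L$, Theorem~\ref{arr} and Lemma~\ref{isog} give
\[
\theta^{k^2}(\Omega)\cdot\psi^{k^2}(\pi_*L)=\OO_{A[k]}\cdot\pi_*L\qquad\text{in }K_0(S)[1/k].
\]
We take determinants, using $\det(xy)=\rk(y)\det x+\rk(x)\det y$. By the splitting principle, $\det\psi^nx=n\det x$, and $\theta^n(\Omega)$ has rank $n^g$ and determinant $n^{g-1}\binom n2\omega$. So
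$k^{2g+2}\lambda+dk^{2g-2}\binom{k^2}2\omega=k^{2g}\lambda+d\delta_k$, that is,
\begin{equation}\label{key}
\frac{k^{2g}(k^2-1)}2\,\Delta(L)=d\,\delta_k\qquad\text{in }\Pic(S)[1/k].
\end{equation}

The dualizing sheaf of the finite flat map $[k]$ is $\pi^*\omega\otimes[k]^*\pi^*\omega^{-1}\cong\OO_A$. Hence $[k]_*\OO_A$ is self-dual, and restriction along $e$ gives $2\delta_k=0$. For $k=2$, formula \eqref{key} now says that $3\Delta(L)=0$ in $\Pic(S)[1/2]$.

For $k=3$, consider the isogeny $f(x,y)=(2x+y,x+2y)$ of $A\times_SA$. Its kernel is isomorphic to $A[3]$, and \eqref{cube} gives $f^*(L\boxtimes L^{-1})\cong L^3\boxtimes L^{-3}$. By the K\"unneth formula and Serre duality, the direct image of $L^n\boxtimes L^{-n}$ is $(-1)^g\omega^{-1}\otimes\mathcal End(\pi_*L^n)$ for $n\geq1$. So Lemma~\ref{isog} yields
\[
\mathcal End(\pi_*L^3)=\OO_{A[3]}\cdot\mathcal End(\pi_*L)\qquad\text{in }K_0(S)[1/3].
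\]
Endomorphism bundles have trivial determinant, so $d^2\delta_3=0$ in $\Pic(S)[1/3]$. As $2\delta_3=0$, we have $d\delta_3=d^2\delta_3$, and \eqref{key} says that $4\Delta(L)=0$ in $\Pic(S)[1/3]$.

Thus $12\Delta(L)$ is killed both by a power of $2$ and by a power of $3$.
\end{proof}

\subsection{Removing the framing}

\begin{lem}\label{hartogs}
Let $V\to S$ be a vector bundle over any locally noetherian scheme, and let $N$ be a line bundle on $V$. Let $U\subset V$ be an open subscheme whose complement has codimension at least $2$ in every fibre. Then every trivialization of $N|_U$ extends uniquely to a trivialization of $N$.
\end{lem}

\begin{proof}
Let $v\in V\setminus U$ lie over $s\in S$. Since $V\to S$ is flat with regular fibres, $\operatorname{depth}\OO_{V,v}=\operatorname{depth}\OO_{S,s}+\dim\OO_{V_s,v}\geq2$ \cite[6.3.1]{EGA}. So sections of line bundles extend uniquely from $U$ to $V$ \cite[5.10.5]{EGA}. Extend both the trivialization and its inverse. The product of the extensions is $1$, by uniqueness.
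\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
By Proposition~\ref{twelve} we can choose, once and for all, a trivialization $\eta$ of $\Delta(L_H)^{\otimes12}$. Given a pair $(A,L)$ over $S$, let $V\to S$ be the total space of
\[
\mathcal Hom(\OO_S^r,\pi_*L^3)\oplus\mathcal Hom(\OO_S^r,\pi_*L^4),
\]
and let $U\subset V$ be the open subscheme where both maps are surjective. For $n<r$, the $n\times r$ matrices of rank less than $n$ have codimension $r-n+1\geq2$. So Lemma~\ref{hartogs} applies to $U$.

Over $U$ the pair has a tautological framing. Proposition~\ref{hilb} gives $c:U\to H$, and $c^*\eta$ trivializes the pull-back of $\Delta(L)^{\otimes12}$ to $U$. Extend $c^*\eta$ to $V$, and define $\alpha_L$ to be its restriction to the zero section. The formation of $V$, $U$ and $c^*\eta$ commutes with isomorphisms and base change. The extension does too, because it is unique. Hence so does $\alpha_L$.
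\end{proof}

\section{The norm of the canonical trivialization}

\subsection{Metrics and analytic torsion}

Let $(A,L)$ be a pair over $\C$. The \emph{cubical metric} on $L$ is the unique metric with translation invariant curvature for which the rigidification is an isometry. Write $\kappa=c_1(\overline L)=i\sum h_{jk}\,\dd z_j\wedge\dd\bar z_k$. This is a K\"ahler form, whose hermitian metric is $\langle\partial/\partial z_j,\partial/\partial z_k\rangle=h_{jk}$. It induces a metric on $\omega$. As in \cite[\S4.1]{Ta}, the $L^2$-metric on $H^0(A,L)$ and the Quillen metric on its determinant are
\[
\|\phi\|^2_{L^2}=\frac1{(2\pi)^g}\int_A\|\phi\|^2\,\frac{\kappa^g}{g!},\qquad
\|\cdot\|_Q^2=\exp(\mathcal T)\,\|\cdot\|^2_{L^2}.
\]
Here $\mathcal T=\sum_p(-1)^{p+1}p\,\zeta_p'(0)$, and $\zeta_p$ is the spectral zeta function of $\Box_p=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $L$-valued $(0,p)$-forms. This defines the hermitian line $\Delta(\overline L)$. In a family, all these metrics are defined fibre by fibre.

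\begin{lem}\label{torsion}
We have $\mathcal T=0$. Thus the Quillen metric equals the $L^2$-metric.
\end{lem}

\begin{proof}
Choose linear coordinates with $h_{jk}=\delta_{jk}$. The Chern connection $\nabla$ of $\overline L$ then has curvature $2\pi\sum\dd z_j\wedge\dd\bar z_j$. The operators $B_j=\nabla_{\partial/\partial\bar z_j}$ commute with each other. Their adjoints are $B_j^*=-\nabla_{\partial/\partial z_j}$, and $[B_j,B_k^*]=2\pi\delta_{jk}$. It follows that $\Box_p$ acts on each coefficient of a $(0,p)$-form as $\sum_jB_j^*B_j+2\pi p$.

The commuting nonnegative operators $B_j^*B_j$ are simultaneously diagonalizable on each eigenspace of $\Box_0$. Let $W(\ell_1,\dots,\ell_g)$ denote their joint eigenspaces. If $\ell_j>0$, then $B_j$ maps $W(\dots,\ell_j,\dots)$ isomorphically onto $W(\dots,\ell_j-2\pi,\dots)$, with inverse $B_j^*/\ell_j$. Hence the joint spectrum is $(2\pi\Z_{\geq0})^g$, and every multiplicity is $\dim W(0)=\dim H^0(A,L)=d$. With $\rho=\exp(-2\pi t)$, we get
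\[
\sum_p(-1)^{p+1}p\operatorname{Tr}\exp(-t\Box_p)
=\frac d{(1-\rho)^g}\sum_p(-1)^{p+1}p\binom gp\rho^p
=gd\sum_{k\geq1}\rho^k.
\]
So $\sum_p(-1)^{p+1}p\,\zeta_p(s)=gd\,(2\pi)^{-s}\zeta(s)$, where $\zeta$ is Riemann's function. The derivative at $0$ vanishes because $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$.
\end{proof}

For two pairs $(A,L)$ and $(A',L')$ over $S$, of ranks $d$ and $d'$, the K\"unneth formula gives a functorial isomorphism
\begin{equation}\label{kunneth}
\Delta(L\boxtimes L')\cong\Delta(L)^{\otimes d'}\otimes\Delta(L')^{\otimes d}.
\end{equation}
By Lemma~\ref{torsion} and Fubini's theorem, it is an isometry at every complex point.

\subsection{Theta functions}

A \emph{type} is a triple $(D,a,b)$, where $D=\operatorname{diag}(d_1,\dots,d_g)$ has positive integer entries with product $d$, and $a,b\in\Z^g$. Fix a type. For $\tau$ in the Siegel space $\HH_g$, put $A_\tau=\C^g/(D\Z^g+\tau\Z^g)$. Let $L_\tau$ be the line bundle whose sections are the holomorphic functions satisfying
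\[
\phi(z+Dm+\tau n)=(-1)^{a\cdot m+b\cdot n}\exp(-\pi i\,n\cdot\tau n-2\pi i\,n\cdot z)\,\phi(z)
\qquad(m,n\in\Z^g),
\]
rigidified by evaluation at $0$. With $Y=\operatorname{Im}\tau$ and $y=\operatorname{Im}z$, its cubical metric is $|\phi|^2\exp(-2\pi\,y\cdot Y^{-1}y)$, and $(h_{jk})=(2Y)^{-1}$.

By the Appell-Humbert theorem, every pair over $\C$ is isomorphic to some $(A_\tau,L_\tau)$ of some type. More generally, a family over a complex manifold is locally induced by a holomorphic map to $\HH_g$ (see \cite[Chapters 2, 3, 8]{BL}). In the situation of Theorem~\ref{main} (ii), the cubical metric is therefore smooth on $A(\C)$, and it is conjugation invariant by uniqueness. Its Chern form is closed and positive on the fibres, so it is a K\"ahler fibration structure.

Expansion in Fourier series shows that $H^0(A_\tau,L_\tau)$ has the basis
\[
\theta_\mu(z)=\sum_{n\in\Z^g}(-1)^{b\cdot n}\exp\big(\pi i(\mu+n)\cdot\tau(\mu+n)+2\pi i(\mu+n)\cdot z\big),
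\]
where $\mu$ runs through fixed representatives of $D^{-1}(\Z^g+a/2)$ modulo $\Z^g$. Put
\[
\nu=\frac{(2\pi i)^g}d\,\dd z_1\wedge\dots\wedge\dd z_g,\qquad
s_\tau=\Big(\bigwedge_\mu\theta_\mu\Big)^{\otimes2}\otimes\nu^{\otimes d}\in\Delta(L_\tau).
\]

\begin{lem}\label{theta}
We have $\|s_\tau\|=1$.
\end{lem}

\begin{proof}
Write $z=x+iYv$ with $x\in\R^g/D\Z^g$ and $v\in[0,1]^g$, so that $\kappa^g/g!=\dd x\,\dd v$. Integration in $x$ shows that the $\theta_\mu$ are orthogonal and that
\begin{align*}
\|\theta_\mu\|_{L^2}^2
&=\frac d{(2\pi)^g}\sum_{n\in\Z^g}\int_{[0,1]^g}\exp\big(-2\pi(\mu+n+v)\cdot Y(\mu+n+v)\big)\,\dd v\\
&=\frac d{(2\pi)^g}\det(2Y)^{-1/2}=\|\nu\|^{-1}.
\end{align*}
Now apply Lemma~\ref{torsion}.
\end{proof}

\begin{prop}\label{constant}
If $g\geq2$, then $\|\alpha_{L_\tau}\|$ depends only on the type, and not on $\tau$.
\end{prop}

\begin{proof}
Over $\operatorname{Spec}\C$, the scheme $V$ of Section 3.2 is an affine space, so its invertible functions are constant. Hence $\alpha_{L_\tau}$ is the value of $c^*\eta$ at any framing of $(A_\tau,L_\tau)$. Locally on $\HH_g$, choose framings which are holomorphic in $\tau$. They define a flat analytic family in $\PP^{r-1}\times\PP^{r-1}$, which is induced by a holomorphic map to the Hilbert scheme. Thus $\alpha_{L_\tau}/s_\tau^{\otimes 12}$ is a holomorphic function without zeros. By Lemma~\ref{theta}, $F(\tau)=\log\|\alpha_{L_\tau}\|$ is pluriharmonic.

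Let $\Gamma\subset{\rm Sp}_{2g}(\Z)$ be the principal congruence subgroup of level $4d$. It acts freely on $\HH_g$. It preserves the sublattice $\Pi=D\Z^g\oplus\Z^g$ of $\Z^{2g}$ and acts trivially on $\Pi/2\Pi$. So it also preserves the semicharacter $(Dm,n)\mapsto(-1)^{a\cdot m+b\cdot n+n\cdot Dm}$ of $L_\tau$. Therefore $\Gamma$-equivalent points give isomorphic pairs, and $F$ descends to $\Gamma\backslash\HH_g$ by Theorem~\ref{main} (i).

By the theorem of Satake and Baily-Borel \cite{BB}, $\Gamma\backslash\HH_g$ is Zariski open in an irreducible projective variety, with complement of codimension $g\geq2$. Cutting by general hypersurfaces of large degree through two given points of $\Gamma\backslash\HH_g$, we obtain a connected compact curve in $\Gamma\backslash\HH_g$ containing both. By the maximum principle, $F$ is constant on this curve.
\end{proof}

\subsection{A computation on elliptic curves}

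On an elliptic curve $E/S$, let $M=\Omega_{E/S}(e)$, rigidified by the residue. It is symmetric of degree $1$. Fix $n\geq1$.

Suppose first that $S=\operatorname{Spec}\C$. Let $\nu=\dd w$ be a nonzero invariant differential, where the local coordinate $w$ vanishes at $e$. Put $f_0=1$, and for $2\leq k\leq n$ choose a function $f_k=w^{-k}+\cdots$ which is regular away from $e$. The $f_k\nu^n$ form a basis of $H^0(E,M^n)$, and
\[
\beta(E,\nu)=\Big(\bigwedge_kf_k\nu^n\Big)^{\otimes2}\otimes\nu^{\otimes n}\in\Delta(M^n)
\]
does not depend on the choice of the $f_k$. Let $\disc(E,\nu)$ be the discriminant of a Weierstrass equation with invariant differential $\nu$. The next lemma is a metric form of the isomorphism $\Delta(M^n)\cong\omega^{\otimes(n^2+2)}$ of \cite[Proposition 5.1]{Pol}. It is closely related to the classical Frobenius-Stickelberger formula.

\begin{lem}\label{elliptic}
We have $\|\beta(E,\nu)\|^{12}\,|\disc(E,\nu)|^{n^2+2}=1$.
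\end{lem}

\begin{proof}
Replacing $\nu$ by $c\nu$ multiplies $\beta$ by $c^{n^2+2}$ and the discriminant by $c^{-12}$. So the left side depends only on $E$, and it defines an ${\rm SL}_2(\Z)$-invariant function $\Phi(t)$ on $\HH_1$. To compute it, take
\[
E=\C/2\pi i(\Z+t\Z),\qquad \nu=\dd w,\qquad u=\exp w,\qquad q=\exp(2\pi it).
\]
Fractional powers of $u$ and $q$ are defined through $w$ and $t$. We have $\disc(E,\nu)=q\prod_{m\geq1}(1-q^m)^{24}$, and we may take
\[
f_k=\sum_{m\in\Z}\frac{q^mu}{(q^mu-1)^k}\qquad(k\geq2).
\]
The function
\[
\vartheta=(u^{1/2}-u^{-1/2})\prod_{m\geq1}\frac{(1-q^mu)(1-q^mu^{-1})}{(1-q^m)^2}=w+\cdots
\]
has simple zeros exactly on the lattice. Its multipliers for the periods $2\pi i$ and $2\pi it$ are $-1$ and $-q^{-1/2}u^{-1}$. In the coordinate $z=nw/(2\pi i)$, the map $f\nu^n\mapsto f\vartheta^n$ therefore identifies $M^n$ with the rigidified bundle $L_{nt}$ of type $(n,n,n)$. Moreover, $\nu$ is the form so denoted in Section 4.2.

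Use the basis $\theta_{j/n}$ with $j=-\frac n2,-\frac n2+1,\dots,\frac n2-1$. For $j,j'$ in this range, the coefficient of $u^{j'}$ in $\theta_{j/n}$ is $\delta_{jj'}q^{j^2/(2n)}$. Since $\sum_jj^2=n(n^2+2)/12$, we obtain
\[
\beta(E,\nu)=(\det C)^2\,q^{-(n^2+2)/12}\,s_{nt},
\]
where $C$ is the matrix of coefficients of $1,u,\dots,u^{n-1}$ in the Laurent series $u^{n/2}f_k\vartheta^n$. By Lemma~\ref{theta},
\[
\Phi(t)=\Big|\det C\cdot\prod_{m\geq1}(1-q^m)^{n^2+2}\Big|^{24}.
\]
In particular $\log\Phi$ is harmonic.

As $q\to0$, the functions $u^{n/2}f_k\vartheta^n$ converge uniformly on $|u|=2$. For $k=0$ the limit is $(u-1)^n$, which has constant term $\pm1$. For $2\leq k\leq n$ the limits are $u(u-1)^{n-k}$, which are monic of degrees $n-1,\dots,1$ and have no constant term. So $\det C\to\pm1$, and $\log\Phi\to0$ at the cusp. If the invariant function $\log\Phi$ were not zero, it would attain a positive maximum or a negative minimum. The maximum principle excludes this.
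\end{proof}

Let $K$ be a number field. The arithmetic degree $\adeg$ of hermitian line bundles on $\operatorname{Spec}\OO_K$ is additive, and it is multiplied by $[K':K]$ under a finite extension $K'/K$. For a bundle with a global generator $\beta$, it equals $-\sum_{\sigma:K\to\C}\log\|\beta\|_\sigma$. Assume that $K$ contains $\sqrt[3]{28}$. The equation
\[
\mathcal E:\quad y^2+\sqrt[3]{28}\,xy+y=x^3
\]
has discriminant $28-27=1$, so it defines an elliptic curve over $\OO_K$.

\begin{cor}\label{degree}
For every pair $(\mathcal E,L)$ over $\OO_K$, we have $\adeg\Delta(\overline L)=0$.
\end{cor}

\begin{proof}
Let $n$ be the degree of $L$, and let $\nu$ be the invariant differential of the equation. The monomials $x^i$ and $x^iy$ with a pole of order at most $n$ form an $\OO_K$-basis of $H^0(\mathcal E,\OO(ne))$. At every complex embedding they serve, up to sign, as the $f_k$. So $\beta(\mathcal E,\nu)$ is a global generator of $\Delta(M^n)$, and all its norms are $1$ by Lemma~\ref{elliptic}. This settles the case $L=M^n$.

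In general, $L$ is $\OO((n-1)e+P)$ up to a bundle from the base, and $2P=0$ because $L$ is symmetric. After enlarging $K$, choose $Q\in\mathcal E(K)=\mathcal E(\OO_K)$ with $nQ=P$. Let $T_Q$ be translation by $Q$. Then $L\cong T_Q^*M^n\otimes\pi^*Q^*M^{-n}$ as rigidified bundles. This is an isometry, by uniqueness of the cubical metric. Translation preserves $\kappa$, so
\[
\Delta(\overline L)\cong\Delta(\overline M^n)\otimes(Q^*\overline M)^{-2n^2}.
\]
Uniqueness also gives $[2n]^*\overline M\cong\overline M^{4n^2}$. Since $2nQ=0$, we get $(Q^*\overline M)^{4n^2}\cong e^*\overline M$, which is trivial. Hence $\adeg Q^*\overline M=0$.
\end{proof}

\subsection{The isometry}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
The metrics are defined fibrewise and $\alpha_L$ commutes with base change. So it suffices to show that $\|\alpha_L\|=1$ for every pair over $\C$.

Suppose that $g\geq2$. Fix a type $(D,a,b)$, and let $\gamma$ be the constant value of $\|\alpha_{L_\tau}\|$ given by Proposition~\ref{constant}. For $t\in\HH_1$, let $E_t=\C/(\Z+t\Z)$. The characters $m+tn\mapsto(-1)^m$ and $m+tn\mapsto(-1)^n$ define a basis $N_1,N_2$ of $\Pic^0(E_t)[2]$. We saw that $M^n$ has type $(n,n,n)$. Hence, in the coordinates $z_j/d_j$, the pair $(A_{tD},L_{tD})$ is $E_t^g$ with the bundle
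\begin{equation}\label{product}
L_1\boxtimes\dots\boxtimes L_g,\qquad L_j=M^{d_j}\otimes N_1^{a_j-d_j}\otimes N_2^{b_j-d_j}.
\end{equation}

Now take $K$ so large that the $2$-torsion of $\mathcal E_K$ is rational. Choose a basis of $\Pic^0(\mathcal E_K)[2]$ and extend it to rigidified $2$-torsion bundles $N_1,N_2$ on $\mathcal E$. Formula \eqref{product} then defines a pair $(\mathcal E^g,\mathcal L)$ over $\OO_K$. The map ${\rm SL}_2(\Z)\to{\rm GL}_2(\Z/2)$ is surjective. So for each $\sigma:K\to\C$ there is a $t$ with $(\mathcal E,N_1,N_2)_\sigma\cong(E_t,N_1,N_2)$. Thus \emph{every} complex fibre of $(\mathcal E^g,\mathcal L)$ has type $(D,a,b)$. Since $\alpha_{\mathcal L}$ is a global generator, \eqref{kunneth} and Corollary~\ref{degree} give
\[
0=12\,\adeg\Delta(\overline{\mathcal L})=-\sum_\sigma\log\|\alpha_{\mathcal L}\|_\sigma=-[K:\mathbb Q]\log\gamma.
\]
Hence $\gamma=1$.

Finally, let $g=1$. Over any base, \eqref{kunneth} gives a functorial isomorphism
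\[
\Delta(L)\cong\Delta(L\boxtimes M)^{\otimes2}\otimes\Delta(L\boxtimes M\boxtimes M)^{-1},
\]
which is an isometry at complex points. In this dimension we replace the section of Section 3.2 by
$\alpha_L=\alpha_{L\boxtimes M}^{\otimes2}\otimes\alpha_{L\boxtimes M\boxtimes M}^{-1}$.
It still satisfies (i), and it has norm $1$ by the cases $g=2$ and $g=3$.
\end{proof}

\end{document}
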